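\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cloc}{c_{BE}^{\mathrm{loc}}(s)}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The one-dimensional Bianchi--Egnell inequality]{A short proof of K\"onig's theorem on the one-dimensional Bianchi--Egnell inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $s \in (0,\frac12)$, let $\mathcal Q(f)$ be the Sobolev deficit of $f \in \dot H^s(\R)$ divided by the squared distance from $f$ to the Sobolev optimizers. K\"onig showed by a fourth-order expansion that $\mathcal Q \geq \frac{4s}{3+2s}$ near the optimizers. We give a short proof for all $s$. It combines the angle doubling of Peteranderl, Wei and Wu with a single second-order Taylor inequality.

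As a complement, we obtain the same bound on the whole space by cutting the circle into four arcs of equal mass. This is a new proof of K\"onig's conjecture, recently settled by Fang, and it needs neither a case distinction nor numerical verification.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $s \in (0,\frac12)$ and $p = \frac{2}{1-2s}$. Real-valued functions $f \in \dot H^s(\R)$ satisfy the Sobolev inequality
\begin{equation}
\label{sobolev R}
\|f\|_{\dot H^s}^2 := \|(-\Delta)^{s/2} f\|_{L^2(\R)}^2 \geq S_s \|f\|_{L^p(\R)}^2 .
\end{equation}
Lieb \cite{Li} found the best constant $S_s$ and the set of optimizers,
\[
\mathcal B = \left\{ x \mapsto c\,(\lambda + |x-x_0|^2)^{-1/p} \, : \, \lambda > 0, \ x_0 \in \R, \ c \in \R \setminus \{0\} \right\}.
\]
The stability of \eqref{sobolev R} is measured by
\[
\mathcal Q(f) = \frac{\|f\|_{\dot H^s}^2 - S_s \|f\|_{L^p(\R)}^2}{\dist_{\dot H^s}(f,\mathcal B)^2}, \qquad f \notin \mathcal B \cup \{0\}.
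\]
This quotient can be formed in any dimension $d > 2s$. Its infimum $c_{BE}(s)$ is positive, by work of Bianchi and Egnell \cite{BiEg} for $s=1$ and of Chen, Frank and Weth \cite{ChFrWe} in general. Its least limit along normalized sequences approaching $\mathcal B$ is $\cloc = \frac{4s}{d+2s+2}$, see \cite{ChFrWe}. For $d \geq 2$, K\"onig proved that $c_{BE}(s) < \cloc$ \cite{Ko1} and that the infimum is attained \cite{Ko2}. For $d = 1$, which we assume from now on, he discovered that the local picture is different \cite[Theorem 1]{Ko3}.

\begin{theorem}
\label{theorem local}
Let $s \in (0,\frac12)$. There is $\delta > 0$ such that the open neighborhood $U = \{ f : \dist_{\dot H^s}(f,\mathcal B) < \delta \|f\|_{\dot H^s} \}$ of $\mathcal B$ has the property that
\[
\mathcal Q(f) > \cloc = \frac{4s}{3+2s} \qquad \text{for all } f \in U \setminus \mathcal B .
\]
\end{theorem}

(The statement in \cite{Ko3} has a weak inequality and leaves the neighborhood unspecified.) Our main purpose is to give a simpler proof of this theorem.

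K\"onig's proof follows a strategy of Frank \cite{Fr1}. It isolates the second Fourier mode along a sequence, expands the $L^p$-norm to fourth order, completes a square in the fourth mode and computes the sign of the remaining coefficient. For $p<4$ the expansion requires a separate truncation argument.

K\"onig also conjectured that the bound holds globally \cite[Conjecture 2]{Ko3}. Peteranderl, Wei and Wu \cite{PeWeWu} proved this for $s$ very close to $\frac12$, using a priori estimates for a hypothetical minimizer and Toeplitz determinants. Fang \cite{Fa} then treated all $s$, which gives a second proof of Theorem \ref{theorem local}. For $p \geq 3$, that proof combines a topological choice of conformal frame with an average over random signs. For $2<p<3$, it relies on a nonlinear construction of four auxiliary functions, a degree argument and a table of bounds verified in rational arithmetic.

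Our proof is in Section \ref{section local}. After passing to the circle, we split a function into its even and odd frequencies. The even part is a function of the doubled angle, and the sharp Sobolev inequality in that variable already yields the constant $\cloc$. The odd part contributes no linear term, by symmetry. Both devices are due to Peteranderl, Wei and Wu \cite[Section 5]{PeWeWu}, and the splitting and doubling reappear in \cite{Fa}. Our observation is that near $\mathcal B$ they suffice, for every $s$, without any of the other machinery of those papers. Indeed, once the closest optimizer is made constant, the odd part starts at frequency three. This leaves enough room to absorb it by a crude second-order estimate.

In Section \ref{section global}, which is not needed for Theorem \ref{theorem local}, we also give a short proof of Fang's theorem.

\begin{theorem}
\label{theorem global}
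Let $s \in (0,\frac12)$. Then $\mathcal Q(f) > \cloc$ for all $f \in \dot H^s(\R) \setminus (\mathcal B \cup \{0\})$. Moreover, if $\mathcal Q(f_k) \to \cloc$, then $\dist_{\dot H^s}(f_k,\mathcal B)/\|f_k\|_{\dot H^s} \to 0$.
\end{theorem}

Here we keep the angle doubling, but replace the splitting by reflections of four arcs of equal mass, and we control the first Fourier mode by a gradient estimate on the hyperbolic plane. To our knowledge this argument is new.

\section{The Bianchi--Egnell inequality on $\sph^1$}
\label{section circle}

\textit{Notation and conventions.} Functions on $\sph^1$ are real-valued, and we write them in terms of $\omega = e^{i\theta}$ or of $\theta$. Integrals, the norms $\|\cdot\|_q$ and the Fourier coefficients $\hat u(n)$ refer to the probability measure $\frac{d\theta}{2\pi}$. We set
\[
a = \tfrac12 - s = \tfrac1p, \qquad b = \tfrac12 + s = 1-a, \qquad \alpha(x) = \frac{\Gamma(a)\,\Gamma(x+b)}{\Gamma(b)\,\Gamma(x+a)} \quad (x \geq 0).
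\]
Thus $\alpha(0) = 1$ and $\alpha(x+1) = \frac{x+b}{x+a}\, \alpha(x) > \alpha(x)$. In particular,
\[
\alpha(1) = p-1, \qquad \kappa := \frac{\alpha(1)}{\alpha(2)} = \frac{3-2s}{3+2s} = 1 - \cloc .
\]
On $H^s(\sph^1)$ we use the norm $\|u\|^2 = \sum_{n \in \Z} \alpha(|n|) |\hat u(n)|^2$, with scalar product $\langle \cdot,\cdot \rangle$. For $z$ in the unit disc $\D$, let $P_z(\omega) = \frac{1-|z|^2}{|\omega - z|^2}$ be the Poisson kernel.

We use the following classical facts \cite{Li, Be}; see also \cite{Fr2}. On the circle, \eqref{sobolev R} takes the form
\begin{equation}
\label{sobolev}
\|u\|_p \leq \|u\|,
\end{equation}
and its nonzero optimizers make up the set $\mathcal M = \{ c P_z^a : c \neq 0, \ z \in \D \}$. For every M\"obius automorphism $\Phi$ of $\D$, the map $u \mapsto u_\Phi := |\Phi'|^a \, u \circ \Phi$ preserves $\|\cdot\|$, $\|\cdot\|_p$ and $\mathcal M$. Finally, stereographic projection induces a multiple of an isometry from $\dot H^s(\R)$ onto $H^s(\sph^1)$, which takes $\mathcal B$ to $\mathcal M$ and $\mathcal Q$ to
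\[
\mathcal E(u) = \frac{\|u\|^2 - \|u\|_p^2}{\dist(u,\mathcal M)^2}.
\]

Let us also recall the usual description of the distance. The map $\Phi_z(\omega) = \frac{\omega - z}{1 - \bar z \omega}$ satisfies $|\Phi_z'| = P_z$ on $\sph^1$. Hence $P_z^a = 1_{\Phi_z}$ is a unit vector, and by invariance and a change of variables
\[
F_u(z) := \langle u, P_z^a \rangle = \int_{\sph^1} u P_z^b .
\]
Projecting onto the lines $\R P_z^a$ gives
\begin{equation}
\label{distance}
\dist(u,\mathcal M)^2 = \|u\|^2 - \max_{\D} F_u^2 .
\end{equation}
The maximum exists because $\int_{\sph^1} |u| P_z^b \to 0$ as $|z| \to 1$. Indeed, $P_z^b$ has norm one in $L^{1/b} = (L^p)^*$ and tends to zero in measure, hence weakly. Lastly, expanding $P_z$ at $z=0$ gives
\begin{equation}
\label{F expansion}
F_u(z) = \hat u(0) + 2b \operatorname{Re} \big( z \, \hat u(1) \big) + O(|z|^2).
\end{equation}

\section{Proof of Theorem \ref{theorem local}}
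\label{section local}

By Section \ref{section circle}, Theorem \ref{theorem local} amounts to the following statement.

\begin{theorem}
\label{theorem circle}
Let $s \in (0,\frac12)$. There is $\delta \in (0,1)$ such that $\mathcal E(u) > 1-\kappa$ for all $u \in H^s(\sph^1) \setminus \mathcal M$ with $\dist(u,\mathcal M) < \delta \|u\|$.
\end{theorem}

The dimension enters through the fact that the circle is a double cover of itself. To use this, let
\[
\mathcal H(u) := \sum_{n \in \Z} \alpha\big(\tfrac{|n|}{2}\big) |\hat u(n)|^2 .
\]
The next lemma is the angle-doubling estimate of \cite[Lemma 5.1]{PeWeWu}; see also \cite[Lemma 3]{Fa}. We include its proof.

\begin{lemma}
\label{lemma doubling}
If $v \in H^s(\sph^1)$ is $\pi$-periodic, then
\[
\|v\|_p^2 \leq \mathcal H(v) \leq \hat v(0)^2 + \kappa \|v - \hat v(0)\|^2 .
\]
Unless $v$ is constant, at least one of the two inequalities is strict.
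\end{lemma}

\begin{proof}
The first inequality is \eqref{sobolev} for the function $V(\theta) = v(\theta/2)$. For the second, let $R(x) = \alpha(2x)/\alpha(x)$. The recursion for $\alpha$ gives, for $x \geq 0$,
\begin{equation}
\label{ratio}
\begin{aligned}
\frac{R(x+1)}{R(x)} &= \frac{(2x+b)(2x+1+b)(x+a)}{(2x+a)(2x+1+a)(x+b)} \\
&= 1 + \frac{2s\,ab}{(2x+a)(2x+1+a)(x+b)} > 1 .
\end{aligned}
\end{equation}
Since $R(1) = 1/\kappa$, we get $\alpha(k) \leq \kappa\, \alpha(2k)$ for all integers $k \geq 1$, strictly for $k \geq 2$. This proves the second inequality.

If both are equalities, then $V \in \mathcal M \cup \{0\}$ is a trigonometric polynomial of degree at most one. For $z \neq 0$, however, $P_z^a$ is a non-affine function of $\cos(\theta - \arg z)$. So $V$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem circle}]
The statement is invariant under $u \mapsto c\, u_\Phi$ with $c \neq 0$, and $\max F_u^2 > 0$ by \eqref{distance}. We may therefore assume that $F_u(0) = 1 = \max |F_u|$. Then \eqref{F expansion} and \eqref{distance} give
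\[
\hat u(0) = 1, \qquad \hat u(\pm 1) = 0, \qquad r := \dist(u,\mathcal M) = \|u-1\| > 0 .
\]
As $\|u\|^2 = 1+r^2$, our hypothesis reads $r^2 < \delta^2/(1-\delta^2)$, and we have to show that
\begin{equation}
\label{goal}
\|u\|_p^2 < 1 + \kappa r^2 .
\end{equation}

Write $u = v + w$, where $v$ contains the even and $w$ the odd frequencies of $u$. Then $r^2 = \|v-1\|^2 + \|w\|^2$. Moreover $v - w = u(\cdot + \pi)$ has the same $L^p$-norm as $u$. Since $p > 2$, Taylor's formula gives the pointwise bound
\[
\frac{|v+w|^p + |v-w|^p}{2} \leq |v|^p + \frac{p(p-1)}{2} (1+m)^{p-2} w^2, \qquad m := |v-1| + |w| .
\]
We integrate this and take the power $\frac2p$. Because $\|v\|_p \geq \hat v(0) = 1$ and $t \mapsto t^{2/p}$ has slope at most $\frac2p$ on $[1,\infty)$, the result is
\begin{equation}
\label{taylor}
\|u\|_p^2 \leq \|v\|_p^2 + \alpha(1) \int_{\sph^1} (1+m)^{p-2} w^2 .
\end{equation}

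Fix $\tau$ with $1 < \tau < \alpha(3)/\alpha(2)$, and then $C$ such that $(1+t)^{p-2} \leq \tau + C t^{p-2}$ for all $t \geq 0$. Only frequencies $|n| \geq 3$ occur in $w$, so $\|w\|_2^2 \leq \|w\|^2/\alpha(3)$. By \eqref{sobolev} we have $\|w\|_p \leq \|w\|$ and $\|m\|_p \leq 2r$. H\"older's inequality now yields
\[
\int_{\sph^1} (1+m)^{p-2} w^2 \leq \tau \|w\|_2^2 + C \|m\|_p^{p-2} \|w\|_p^2 \leq \Big( \frac{\tau}{\alpha(3)} + C (2r)^{p-2} \Big) \|w\|^2 .
\]
If $\delta$ is small enough, depending only on $s$, the last bracket is less than $1/\alpha(2)$. By \eqref{taylor} and Lemma \ref{lemma doubling}, we conclude that
\[
\|u\|_p^2 \leq \|v\|_p^2 + \kappa \|w\|^2 \leq 1 + \kappa \|v-1\|^2 + \kappa \|w\|^2 = 1 + \kappa r^2 .
\]
Equality throughout would force $w = 0$ and $v = 1$, contradicting $r>0$. This proves \eqref{goal}, and with it Theorem \ref{theorem local}.
\end{proof}

\section{A global lower bound for $\mathcal E(u)$}
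\label{section global}

We now prove Theorem \ref{theorem global}. The main point is that the inequality $\|u\|_p^2 \leq \mathcal H(u)$ survives without periodicity, provided the conformal frame is well chosen.

\subsection{Four arcs of equal mass}

Let $I_j = (\frac{j\pi}{2}, \frac{(j+1)\pi}{2})$, $j = 0,\dots,3$, be the quadrants of $\sph^1$. We call $u$ \emph{balanced} if $\int_{I_j} |u|^p$ does not depend on $j$.

\begin{lemma}
\label{lemma frame}
If $u \in H^s(\sph^1)$ is nonzero almost everywhere, then $u_\Phi$ is balanced for some M\"obius automorphism $\Phi$ of $\D$.
\end{lemma}

\begin{proof}
Each $\omega_0 \in \sph^1$ determines points $\omega_1,\omega_2,\omega_3$, following it counterclockwise, such that the four resulting arcs have equal $|u|^p$-mass. These points depend continuously on $\omega_0$, and so does the cross ratio
\[
\chi(\omega_0) = \frac{|\omega_0 - \omega_1|\,|\omega_2 - \omega_3|}{|\omega_1 - \omega_2|\,|\omega_3 - \omega_0|}.
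\]
Since $\chi(\omega_1) = 1/\chi(\omega_0)$, the intermediate value theorem provides $\omega_0$ with $\chi(\omega_0) = 1$. Let $\Phi$ map $1, i, -1$ to $\omega_0,\omega_1,\omega_2$. The point $\Phi^{-1}(\omega_3)$ lies on the lower half circle. By invariance of the cross ratio it is equidistant from $1$ and $-1$, so it equals $-i$. Thus $\Phi$ maps the quadrants onto the four arcs, and the claim follows from $|u_\Phi|^p = |\Phi'|\, |u \circ \Phi|^p$.
\end{proof}

The next lemma rests on Neumann bracketing. Related reflection arguments for nonlocal energies were used by Lopes and Mari\c{s} \cite{LoMa} and by Frank and Lieb \cite{FrLi}.

\begin{lemma}
\label{lemma reflection}
If $u \in H^s(\sph^1)$ is balanced, then $\|u\|_p^2 \leq \mathcal H(u)$.
\end{lemma}

\begin{proof}
We use the classical representation of complete Bernstein functions \cite[Theorem 6.2]{ScSoVo}. Suppose that $g$ is holomorphic on $\C \setminus (-\infty,0]$, is nonnegative on $(0,\infty)$ with a finite limit at $0$, and maps the upper half-plane into itself. Then
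\[
g(\zeta) = g(0+) + c\,\zeta + \int_{(0,\infty)} \frac{\zeta}{\zeta+t} \, d\sigma(t), \qquad \zeta > 0,
\]
for some $c \geq 0$ and some positive measure $\sigma$.

This applies to $g(\zeta) = \alpha(\sqrt{\zeta}/2)$. Indeed, by Euler's product formula,
\[
\alpha(z) = \prod_{k=0}^\infty \frac{b+k}{a+k} \cdot \frac{z+a+k}{z+b+k}, \qquad \operatorname{Re} z > 0 .
\]
Let $z$ lie in the open first quadrant. Since $a < b < a+1 < b+1 < \dots$, the argument of this product is an alternating series with strictly decreasing terms in $(0,\frac\pi2)$. Hence $\operatorname{Im} \alpha(z) > 0$. Moreover $g(0+) = 1$, and $c = 0$ because $g(\zeta) = O(\zeta^s)$ as $\zeta \to \infty$. Therefore every $v \in L^2(\sph^1)$ satisfies
\begin{equation}
\label{H representation}
\mathcal H(v) = \|v\|_2^2 + \int_{(0,\infty)} K_t(v) \, d\sigma(t) \in [0,\infty],
\end{equation}
where
\[
K_t(v) := \sum_{n \in \Z} \frac{n^2}{n^2+t} |\hat v(n)|^2 = \min_{\varphi \in H^1(\sph^1)} \Big( \|v - \varphi\|_2^2 + \frac1t \|\varphi'\|_2^2 \Big).
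\]
The last identity follows by minimizing in each Fourier coefficient.

For a function $v$, let $v_j$ be the function which agrees with $v$ on $I_j$ and is invariant under $\theta \mapsto -\theta$ and $\theta \mapsto \pi - \theta$. If $\varphi \in H^1(\sph^1)$, then $\varphi_j \in H^1(\sph^1)$ and
\[
\|u - \varphi\|_2^2 + \frac1t \|\varphi'\|_2^2 = \frac14 \sum_{j=0}^3 \Big( \|u_j - \varphi_j\|_2^2 + \frac1t \|(\varphi_j)'\|_2^2 \Big).
\]
Thus $K_t(u) \geq \frac14 \sum_j K_t(u_j)$, and \eqref{H representation} gives $\mathcal H(u) \geq \frac14 \sum_j \mathcal H(u_j)$. In particular, $u_j \in H^s(\sph^1)$. Each $u_j$ is $\pi$-periodic, so $\mathcal H(u_j) \geq \|u_j\|_p^2$ by Lemma \ref{lemma doubling}. Finally, $\|u_j\|_p = \|u\|_p$ because $u$ is balanced.
\end{proof}

\subsection{The first Fourier mode}

A balanced function need not satisfy $\hat u(1) = 0$. But if $\hat u(1) \neq 0$, then $F_u^2$ is not maximal at the origin. We quantify this gain by the gradient estimate method of Li and Yau \cite{LiYa}.

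\begin{lemma}
\label{lemma gradient}
Every $u \in H^s(\sph^1)$ satisfies $\max_{\D} F_u^2 \geq \hat u(0)^2 + \frac45 b^2 |\hat u(1)|^2$.
\end{lemma}

\begin{proof}
Write $F = F_u$, and equip $\D$ with the metric $4(1-|z|^2)^{-2}|dz|^2$ of curvature $-1$. As a function of $z$, the Poisson kernel satisfies $\Delta P_z = 0$ and $|\nabla P_z| = P_z$. Hence $\Delta F = -abF$, and both $|F|$ and $|\nabla F|$ are at most $\int_{\sph^1} |u| P_z^b$. So
\[
G := |\nabla F|^2 + \tfrac54 F^2
\]
tends to zero as $|z| \to 1$ and attains its maximum at some $z_0 \in \D$. Since $ab = \frac14 - s^2$, Bochner's formula $\frac12 \Delta |\nabla F|^2 = |\nabla^2 F|^2 + \nabla F \cdot \nabla \Delta F - |\nabla F|^2$ gives
\[
\tfrac12 \Delta G = |\nabla^2 F|^2 + s^2 |\nabla F|^2 - \tfrac54 ab F^2 .
\]
Suppose that $\nabla F(z_0) \neq 0$. Then $\nabla G(z_0) = 0$ says that $-\frac54 F(z_0)$ is an eigenvalue of $\nabla^2 F(z_0)$. So at $z_0$ we have $|\nabla^2 F|^2 \geq \frac{25}{16} F^2$ and thus $\Delta G > 0$, which is impossible at a maximum. Therefore $G(0) \leq G(z_0) = \frac54 F(z_0)^2$. By \eqref{F expansion}, $G(0) = b^2 |\hat u(1)|^2 + \frac54 \hat u(0)^2$, and the lemma follows.
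\end{proof}

\subsection{Proof of Theorem \ref{theorem global}}

Consider the functional
\[
\mathcal J(u) := \|u\|^2 - \|u\|_p^2 - (1-\kappa) \dist(u,\mathcal M)^2 ,
\]
which is continuous on $H^s(\sph^1)$ and invariant under $u \mapsto u_\Phi$. By \eqref{distance} and Lemma \ref{lemma gradient},
\[
\mathcal J(u) = \kappa \|u\|^2 + (1-\kappa) \max_{\D} F_u^2 - \|u\|_p^2 \geq \sum_{n \in \Z} \beta_{|n|} |\hat u(n)|^2 - \|u\|_p^2 ,
\]
where
\[
\beta_0 = 1, \qquad \beta_1 = \kappa\, \alpha(1) + \tfrac25 b^2 (1-\kappa), \qquad \beta_n = \kappa\, \alpha(n) \quad (n \geq 2).
\]

We compare $\beta_n$ with $\alpha(\frac n2)$. The two agree for $n = 0$ and $n = 2$. The quotient in \eqref{ratio} is strictly decreasing in $x$, and $R(x) \to 2^{2s}$ as $x \to \infty$ by Stirling's formula. Hence
\[
R(x) = 2^{2s} \prod_{k=0}^\infty \frac{R(x+k)}{R(x+k+1)}
\]
is strictly increasing in $x \geq 0$. For $n \geq 3$ this gives $\alpha(\frac n2) \leq \kappa' \alpha(n)$, with $\kappa' := 1/R(\frac32) < \kappa$. For $n = 1$, we use $\alpha(\frac12) = \frac{1-s}{1+s}\, \alpha(\frac32)$ and $\alpha(\frac32) < \kappa\, \alpha(3) = \frac{5+2s}{5-2s}\, \alpha(1)$ to find
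\begin{align*}
\alpha(\tfrac12) - \kappa\, \alpha(1) &< \frac{1+2s}{1-2s} \left( \frac{(1-s)(5+2s)}{(1+s)(5-2s)} - \frac{3-2s}{3+2s} \right) \\
&= \frac{2b^2(1-\kappa)}{5+3s-2s^2} < \frac25\, b^2 (1-\kappa).
\end{align*}
So $\beta_1 > \alpha(\frac12)$. Altogether, there is $\gamma = \gamma(s) > 0$ such that
\begin{equation}
\label{final}
\mathcal J(u) \geq \big( \mathcal H(u) - \|u\|_p^2 \big) + \gamma \sum_{|n| \neq 0,2} \alpha(|n|) |\hat u(n)|^2 .
\end{equation}
For balanced $u$, both terms are nonnegative by Lemma \ref{lemma reflection}. By Lemma \ref{lemma frame} and invariance, $\mathcal J \geq 0$ on nonzero trigonometric polynomials, and by density on all of $H^s(\sph^1)$. This means that $\mathcal E \geq \cloc$.

Now let $\|u_k\| = 1$ and $\mathcal E(u_k) \to \cloc$, so that $\mathcal J(u_k) \to 0$. We claim that $\dist(u_k,\mathcal M) \to 0$. After approximating by trigonometric polynomials and applying Lemma \ref{lemma frame}, we may assume that each $u_k$ is balanced. Then both terms on the right side of \eqref{final} tend to zero. So every subsequence has a further subsequence converging in $H^s(\sph^1)$ to a unit vector $v$ which has only the frequencies $0, \pm 2$ and satisfies $\mathcal H(v) = \|v\|_p^2$. For this $v$ both inequalities of Lemma \ref{lemma doubling} are equalities. Hence $v$ is a nonzero constant, which proves the claim.

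Applied to a constant sequence, the claim shows that $\mathcal E$ never takes the value $\cloc$. The proof of Theorem \ref{theorem global} is complete. \qed

\end{document}
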